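\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\Hel}{\mathcal H}

\begin{document}

\title[Whittle estimation for heavy-tailed random fields]{Whittle estimation for heavy-tailed random fields: all thresholds and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damek, Mikosch, Zhao and Zienkiewicz introduced a Whittle estimator based on the threshold exceedances of a regularly varying random field. We prove its asymptotic normality in every dimension, assuming only that the expected number $k_n$ of exceedances tends to infinity. The field has a summable extremogram and may be mixing at no particular rate, or max-stable with no mixing assumption. In the max-stable case a debiased version is $\sqrt{k_n}$-consistent and asymptotically normal for high, fixed and empirical thresholds. For fractional Brown--Resnick fields we prove matching lower bounds. No estimator based on the exceedances is faster, and with a fixed threshold the rate is optimal among all estimators based on the complete sample.
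\end{abstract}
\maketitle

\section{Introduction and motivation}

\subsection{A regularly varying random field}
Let $(X_t)_{t\in\Z^d}$, $d\ge1$, be a strictly stationary field of random vectors which is \emph{regularly varying} \cite{BP,WS}. That is, given $|X_0|>x$, the finite-dimensional distributions of $(X_t/x)$ converge as $x\to\infty$ to those of a tail field $(Y_t)$, where $|Y_0|$ is Pareto distributed and independent of $(Y_t/|Y_0|)$. Put $K=\{t:|Y_t|>1\}$. The \emph{spatial extremogram} \cite{DM,CDG} and the \emph{extremal spectral density} \cite{MZ,DMZZ} are
\[
\gamma(h)=\P(h\in K),\qquad f(\omega)=\sum_{h\in\Z^d}\gamma(h)e^{ih^\top\omega},\qquad \omega\in\Pi^d=[0,2\pi]^d .
\]
As in \cite{DMZZ}, we always assume that $\sum_h\gamma(h)<\infty$.

\subsection{The extremal periodogram and the Whittle likelihood}
The field is observed on $\Lambda_n=\{1,\dots,n\}^d$. For a threshold $u_n$ write
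\[
N=n^d,\quad p_n=\P(|X_0|>u_n),\quad k_n=Np_n,\quad I_t=\1(|X_t|>u_n),\quad \wh I_t=I_t-p_n .
\]
The \emph{extremal periodogram} is $\wh f(\omega)=k_n^{-1}|\sum_{t\in\Lambda_n}\wh I_te^{it^\top\omega}|^2$. Given a parametric family $(f_\Theta)_{\Theta\in\bTh}$, the \emph{Whittle estimator} $\Theta_n$ is a measurable minimizer of
\begin{equation}\label{eq:lik}
\sigma_n^2(\Theta)=\exp\Big(\frac1N\sum_{j\in\Lambda_n}\log f_\Theta(\lambda_j)\Big)\,\frac1N\sum_{j\in\Lambda_n}\frac{\wh f(\lambda_j)}{f_\Theta(\lambda_j)},\qquad \lambda_j=\frac{2\pi j}n .
\end{equation}

\subsection{Earlier work}
This estimator is due to Damek, Mikosch, Zhao and Zienkiewicz \cite{DMZZ}. Their Theorem 4.2 asserts asymptotic normality for $d=2$ and thresholds with $n^{2/3}\ll 1/p_n\ll n$, so its rate $\sqrt{k_n}$ is $o(n^{2/3})$. It assumes anti-clustering and second-order conditions, and stretched exponential mixing uniformly in the sizes of the index sets. The recent goodness-of-fit theory of Niu et al.\ \cite{Niu} uses the same threshold range and mixing condition. We will see that this mixing condition fails for the fractional Brown--Resnick field, the principal example of \cite{DMZZ}.

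For finitely many lags more is known. Buhl and Kl\"uppelberg \cite{BK} studied the empirical extremogram of mixing fields and its bias. Oesting and Rapp \cite{OR} showed, using association, that summability of $\gamma$ suffices for its asymptotic normality in a max-stable time series. For Brown--Resnick fields the rate $\sqrt N$ is attained by pairwise likelihood and related methods \cite{DKS,DE}. We know of no earlier lower bound for a single realization on a growing domain.

\subsection{Results}
We prove the following in every dimension.
\begin{enumerate}
\item The Whittle estimator is asymptotically normal, around a deterministic centering, whenever $p_n\to0$ and $k_n\to\infty$. Mixing without a rate suffices, and max-stable fields need no mixing at all. For them we also find the leading term of the bias (Theorem~\ref{thm:main}).
\item For max-stable fields a debiased Whittle estimator is asymptotically normal around the true parameter for all thresholds with $k_n\to\infty$ and $p_n\to p<1$. A fixed threshold gives the rate $\sqrt N$, which is $n$ in the plane. The threshold may be an empirical quantile (Theorem~\ref{thm:deb}).
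\item For fractional Brown--Resnick fields these rates are optimal and the condition $k_n\to\infty$ is necessary (Theorem~\ref{thm:hel} and Corollary~\ref{cor:opt}).
\end{enumerate}
The debiasing follows Sykulski et al.\ \cite{Syk} and Guillaumin et al.\ \cite{Gui}, who fit the periodogram to its exact expectation. The reduction to finitely many lags is classical, cf.\ Hannan \cite{Han}. What makes it work here is a variance bound which is uniform in the lag and in the threshold.

Section~\ref{sec:pre} contains the dependence conditions and the limit theory for the periodogram, and Section~\ref{sec:ex} the examples. The main theorems are stated in Section~\ref{sec:wh}, and the Brown--Resnick field is treated in Section~\ref{sec:br}. Sections~\ref{sec:p1}--\ref{sec:p3} contain the longer proofs.

\section{Preliminaries}\label{sec:pre}
We write $\|h\|$ for the max-norm, $|h|_1=\sum_i|h_i|$, $\ell^1=\ell^1(\Z^d)$ and $\langle a,b\rangle=\sum_ha(h)b(h)$. The constant $C$ may change from line to line. Put
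\[
c_n(h)=p_n^{-1}\cov(I_0,I_h),\qquad w_n(h)=\prod_{i=1}^d(1-|h_i|/n)_+ ,
\]
so that $|c_n|\le1$ and $\E\wh f(\omega)=\sum_hw_n(h)c_n(h)e^{ih^\top\omega}$.

\subsection{Dependence conditions}
Let $\alpha^*(r)$ and $\rho^*(r)$ be the suprema of the strong mixing coefficient and of the maximal correlation between $(|X_s|)_{s\in S}$ and $(|X_t|)_{t\in T}$, over all finite sets $S,T$ at distance at least $r$. Bradley \cite[Theorem 1 and Remarks 1--3]{B93} proved for strictly stationary fields that
\begin{equation}\label{eq:brad}
\alpha^*(r)\to0\quad\text{implies}\quad\rho^*(r)\le2\pi\alpha^*(r).
\end{equation}

\subsection*{Condition (D)}
We have $k_n\to\infty$ and $p_n\to p\in[0,1)$, and one of the following holds.
\begin{enumerate}
\item[(D1)] $p=0$ and $\alpha^*(r)\to0$.
\item[(D2)] $p=0$, $(|X_t|)$ is associated, and $\lim_{r\to\infty}\limsup_n\sum_{\|h\|\ge r}c_n(h)=0$.
\item[(D3)] $(X_t)$ is max-stable with unit Fr\'echet marginals.
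\end{enumerate}

Max-stable fields are associated \cite{MO}. Under (D3) we have $\P(X_0\le u,X_h\le u)=e^{-(2-\gamma(h))/u}$, and hence
\begin{equation}\label{eq:chi}
c_n(h)=\chi_{p_n}(\gamma(h)),\qquad \chi_p(x)=\frac{(1-p)^{2-x}-(1-p)^2}p,\qquad\chi_0(x)=x .
\end{equation}
By convexity of $\chi_p$, $0\le c_n\le\gamma$. Put $\delta_n(r)=\rho^*(r)$ under (D1) and $\delta_n(r)=\sum_{\|h\|\ge r}c_n(h)$ otherwise. In all cases $\lim_r\limsup_n\delta_n(r)=0$.

For associated indicators we use a covariance inequality of Newman's type \cite{New,BS}. If real functions $F,G$ of finitely many $I_t$ have Lipschitz constants $a_t,b_t$ in $I_t$, then
\begin{equation}\label{eq:new}
|\cov(F,G)|\le\sum_{s,t}a_sb_t\cov(I_s,I_t).
\end{equation}
This holds because $\sum a_sI_s\pm F$ and $\sum b_tI_t\pm G$ are non-decreasing.

\subsection{Asymptotic theory for the extremal periodogram}
Let $t\oplus h$ be the point of $\Lambda_n$ congruent to $t+h$ modulo $n$, and define the circular extremogram
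\[
\wh\gamma(h)=\frac1{k_n}\sum_{t\in\Lambda_n}\wh I_t\wh I_{t\oplus h},\qquad h\in\Z^d .
\]
For an even function $g(\omega)=\sum_ha(h)e^{ih^\top\omega}$ with $a\in\ell^1$, orthogonality of characters gives
\begin{equation}\label{eq:pars}
\frac1N\sum_{j\in\Lambda_n}\wh f(\lambda_j)g(\lambda_j)=\langle a,\wh\gamma\rangle .
\end{equation}
Moreover, with congruences taken modulo $n$,
\begin{equation}\label{eq:mean}
|\wh\gamma(h)|\le\wh\gamma(0),\qquad \E\wh\gamma(h)=\sum_{l\equiv h}w_n(l)c_n(l),\qquad\sum_{l\equiv h}w_n(l)=1 .
\end{equation}

\begin{theorem}\label{thm:per}
Assume {\rm(D)}. Then $\sup_h\var(\wh\gamma(h))\le C/k_n$ for large $n$. There is a centered Gaussian family $(Z_*,(Z_h)_{h\in\Z^d})$ with bounded variances such that, whenever $a_n\to a$ in $\ell^1$,
\[
\Big(k_n^{-1/2}\sum_{t\in\Lambda_n}\wh I_t,\ \sqrt{k_n}\,\langle a_n,\wh\gamma-\E\wh\gamma\rangle\Big)\std\big(Z_*,\langle a,Z\rangle\big).
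\]
Its covariances are
\[
\cov(Z_h,Z_l)=\sum_{t}\lim_{n\to\infty}p_n^{-1}\cov(\wh I_0\wh I_h,\wh I_t\wh I_{t+l}),
\]
where for $Z_*$ the product is replaced by its first factor. If $p=0$, this equals $\sum_t\P(0,h,t,t+l\in K)$.
\end{theorem}

The proof is in Section~\ref{sec:p1}.

\section{Examples of regularly varying random fields}\label{sec:ex}

\subsection{The Brown--Resnick field}
Let $W$ be a centered Gaussian field on $\Z^d$ with stationary increments, $W_0=0$ and variogram $v(h)=\var(W_h)$. Put $V_t=W_t-v(t)/2$. The Brown--Resnick field is $X_t=\sup_i\phi_i(t)$, where $(\phi_i)$ is a Poisson process whose intensity $\mu$ is the law of $ye^{V}$ under $y^{-2}dy\otimes\P$. It is stationary and max-stable \cite{KSH}. By shift invariance of $\mu$, for each finite $\Lambda$ and each $t\in\Lambda$,
\begin{equation}\label{eq:anchor}
(\phi(s))_{s\in\Lambda}\text{ under }\mu\ \text{ has the law of }\ (ye^{V_{s-t}})_{s\in\Lambda}\text{ under }y^{-2}dy\otimes\P .
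\end{equation}
The tail field is $Re^V$, with $R$ standard Pareto and independent of $V$. With $\overline\Phi$ the standard normal tail,
\[
\gamma(h)=\E[1\wedge e^{V_h}]=2\overline\Phi(\sqrt{v(h)}/2).
\]
We call the field \emph{fractional} if $v(h)=(h^\top Ah)^H$ with $A$ positive definite and $H\in(0,1)$.

\subsection{Max-moving averages}\label{sec:mma}
Let $(\varepsilon_t)$ be iid unit Fr\'echet and let $b\ge0$ satisfy $\sum_sb_s=1$. Then $X_t=\max_sb_s\varepsilon_{t-s}$ is max-stable with $\gamma(h)=\sum_sb_s\wedge b_{s+h}$. A useful test case is
\begin{equation}\label{eq:test}
X_t=(1-\theta)\varepsilon_t\vee\theta\varepsilon_{t-e_1},\qquad 0<\theta<1/2 .
\end{equation}
Here $\gamma(\pm e_1)=\theta$, $\gamma$ vanishes at all other non-zero lags, and $f(\omega)=1+2\theta\cos\omega_1>0$.

\section{The Whittle estimator}\label{sec:wh}
Let $\gamma_\Theta$, $\Theta\in\bTh$, be summable extremograms with spectral densities $f_\Theta$. The set $\bTh$ is a compact subset of a Euclidean space, and the observed field has extremogram $\gamma=\gamma_{\Theta_0}$ for an inner point $\Theta_0$. We write $\partial$ for the gradient in $\Theta$.

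\subsection*{Condition (W)}
\begin{enumerate}
\item The map $\Theta\mapsto\gamma_\Theta\in\ell^1$ is continuous, and twice continuously differentiable near $\Theta_0$.
\item $\gamma_\Theta\ne\gamma_{\Theta_0}$ for $\Theta\ne\Theta_0$, and the components of $\partial\gamma_{\Theta_0}$ are linearly independent in $\ell^1$.
\item $f_\Theta>0$ on $\Pi^d$ for all $\Theta\in\bTh$.
\end{enumerate}

Put $f_{\Theta,p}(\omega)=\sum_h\chi_p(\gamma_\Theta(h))e^{ih^\top\omega}$, so that $f_{\Theta,0}=f_\Theta$. Let $U$ be uniform on $\Pi^d$ and $\eta=\partial\log f_{\Theta_0,p}$. Define $J$, $\psi$ and the centered Gaussian vector $G$ by
\[
J=\var(\eta(U)),\qquad\frac{\eta(\omega)-\E\eta(U)}{f_{\Theta_0,p}(\omega)}=\sum_h\psi(h)e^{ih^\top\omega},\qquad G=J^{-1}\langle\psi,Z\rangle .
\]
The proofs show that $J$ is invertible and that $\psi$ is absolutely summable.

\begin{theorem}\label{thm:main}
Assume {\rm(W)} and {\rm(D)} with $p=0$. For large $n$ the function $\E\sigma_n^2$ has a unique minimizer $\Theta_n^*$, and $\Theta_n^*\to\Theta_0$. With probability tending to one $\Theta_n$ is unique, and
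\[
\sqrt{k_n}\,(\Theta_n-\Theta_n^*)\std G .
\]
The bias satisfies
\begin{equation}\label{eq:bias1}
|\Theta_n^*-\Theta_0|\le C\sup_{\|h\|<n}|c_n(h)-\gamma(h)|+C\sum_h\Big(1\wedge\frac{\|h\|}n\Big)\gamma(h).
\end{equation}
If {\rm(D3)} holds and $\sum_h\|h\|\gamma(h)<\infty$, then
\begin{equation}\label{eq:bias2}
\Theta_n^*-\Theta_0=J^{-1}\sum_h\psi(h)\Big(\frac{p_n}2\gamma(h)^2-\frac{|h|_1}n\gamma(h)\Big)+o(p_n+n^{-1}).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:sharp}
In the situation of \eqref{eq:bias2} we may center at $\Theta_0$ if $\sqrt{k_n}(p_n+n^{-1})\to0$. For $d=2$ this gives the range $n^{2/3}\ll1/p_n\ll n^2$. The condition is sharp. In model \eqref{eq:test} we have $\gamma^2=\gamma-\theta(1-\theta)\partial\gamma$ and $|h|_1\gamma=\theta\,\partial\gamma$. Since $\langle\psi,\gamma\rangle=0$ and $\langle\psi,\partial\gamma\rangle=J$, the bias is asymptotic to $-\theta((1-\theta)p_n/2+1/n)$.
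\end{remark}

\begin{remark}
The assumptions of \cite[Theorem 4.2]{DMZZ} imply (D1). They also imply (W), apart from the continuity of the second derivatives, which is implicit in the Taylor argument there. They make \eqref{eq:bias1} of order $o(k_n^{-1/2})$. Indeed, in the notation of that paper, the lags $\|h\|\le r_n$ in the first term are covered by its condition (M2) and $\sqrt{k_n}p_n\to0$. The remaining lags are covered by $|c_n(h)|\le\alpha(r_n)/p_n$ and the assumed rates for $\alpha(r_n)$ and $\sum_{r_n<\|h\|\le n}\gamma(h)$. The second term is $O(1/n)$ by \eqref{eq:brad} and $\gamma(h)\le\rho^*(\|h\|)$.

The limit stated in \cite{DMZZ} is a fixed vector times one scalar Gaussian variable and has to be replaced by $G$. In the last step of the proof there, the quotient $f_\Theta/\overline\sigma_n^2(\Theta)$ is differentiated without the term coming from its numerator. As a check, in model \eqref{eq:test} we get $G=Z_{e_1}-\theta Z_0$, which is also the limit for the natural estimator $\wh\gamma(e_1)/\wh\gamma(0)$.
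\end{remark}

For max-stable fields, \eqref{eq:chi} shows that the expected periodogram is an explicit function of the extremogram:
\[
\overline f_{\Theta,n}(\omega)=\sum_hw_n(h)\chi_{p_n}(\gamma_\Theta(h))e^{ih^\top\omega}.
\]
The \emph{debiased Whittle estimator} $\wt\Theta_n$ minimizes \eqref{eq:lik} with $\overline f_{\Theta,n}$ in place of $f_\Theta$.

\begin{theorem}\label{thm:deb}
Let the fields of the model be max-stable with unit Fr\'echet marginals, and let $k_n\to\infty$ and $p_n\to p\in[0,1)$. Assume parts {\rm(1)} and {\rm(2)} of {\rm(W)}, and part {\rm(3)} if $p=0$.
\begin{enumerate}
\item[\rm 1.] $\sqrt{k_n}\,(\wt\Theta_n-\Theta_0)\std G$.
\item[\rm 2.] If the true parameter is $\Theta^{(n)}\to\Theta_0$, then $\sqrt{k_n}\,(\wt\Theta_n-\Theta^{(n)})$ is tight.
\item[\rm 3.] Let $k_n$ be an integer and $p_n=k_n/N$. In the definition of $I_t$, replace $u_n$ by the $(k_n+1)$th largest observation. Then part 1 holds with $Z_h$ replaced by $Z_h-\beta_hZ_*$, where
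\[
\beta_h=2(1-p)-(2-\gamma(h))(1-p)^{1-\gamma(h)} .
\]
For $p=0$ the limit is unchanged.
\end{enumerate}
\end{theorem}

The estimator in part 3 depends only on the ranks of the observations, so the marginal distribution need not be known. Both theorems are proved in Section~\ref{sec:p2}.

\section{Example: The Brown--Resnick random field}\label{sec:br}

\subsection{Positivity of the spectral density}
In \cite{DMZZ} positivity is proved for isotropic fractional variograms by Fourier analysis, and the spatio-temporal case is left open. Counting isolated exceedances settles the general case.

\begin{proposition}\label{prop:pos}
Every regularly varying field with summable extremogram satisfies $f\ge\P(K=\{0\})$. For every Brown--Resnick field with summable extremogram this probability is positive, and
\begin{equation}\label{eq:theta}
\vartheta:=\P(V_s<0\text{ for all }s\ne0)\ge1/\|\gamma\|_{\ell^1}.
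\end{equation}
\end{proposition}

\begin{proof}
Keeping only the event that there is exactly one exceedance in $\Lambda_n$, we get
\[
\sum_{s,t\in\Lambda_n}\gamma(s-t)e^{i(s-t)^\top\omega}=\lim_{x\to\infty}\frac{\E\big|\sum_{t\in\Lambda_n}\1(|X_t|>x)e^{it^\top\omega}\big|^2}{\P(|X_0|>x)}\ge N\,\P(K=\{0\}).
\]
Divide by $N$ and let $n\to\infty$.

In the Brown--Resnick case $v(h)>0$ for $h\ne0$, since otherwise $\gamma(jh)=1$ for all $j$. So $\mu$-almost every $\phi$ has a unique maximum on $\Lambda_n$. By \eqref{eq:anchor} and Jensen's inequality,
\[
\sum_{t\in\Lambda_n}\P(V_{s-t}<0,\ s\in\Lambda_n\setminus\{t\})=\mu\big(\max_{\Lambda_n}\phi>1\big)=\sum_{t\in\Lambda_n}\E\frac1{\#(K\cap(\Lambda_n-t))}\ge\frac N{\E\#K}.
\]
The left side is $N(\vartheta+o(1))$ and $\E\#K=\|\gamma\|_{\ell^1}$, which proves \eqref{eq:theta}. Next, $\sum_s\P(V_s>-a)\le e^a\|\gamma\|_{\ell^1}$ for all $a>0$, so $V_s\to-\infty$ a.s. Hence $\sup_{s\ne0}V_s<0$ with probability $\vartheta>0$. Since $R$ can be arbitrarily close to $1$, it follows that $\P(K=\{0\})>0$.
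\end{proof}

Condition (W) is now easy to check. Suppose that $v_\Theta(h)\ge c\|h\|^\epsilon$ for some $c,\epsilon>0$, and that $v_\Theta(h)$ is $C^2$ in $\Theta$ and is bounded, together with these derivatives, by a fixed polynomial in $\|h\|$. Then (1) holds by dominated convergence, and (3) by Proposition~\ref{prop:pos}. Part (2) holds if $v_\Theta$ determines $\Theta$ and its partial derivatives are linearly independent. This covers the fractional family with $\Theta=(A,H)$ and the space-time variograms $c_1|h'|^{2H_1}+c_2|h_d|^{2H_2}$, $h=(h',h_d)$, of \cite{DKS}.

\subsection{Failure of uniform mixing}
The known mixing bounds for max-stable fields \cite{DE} grow with the sizes of the index sets. This cannot be avoided.

\begin{proposition}
For a fractional Brown--Resnick field, $\rho^*(r)=1$ for all $r$. Hence $\alpha^*(r)\not\to0$, and condition {\rm(M1)} of \cite{DMZZ} fails.
\end{proposition}

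\begin{proof}
Let $S=\{2jre_1:1\le j\le L\}$ and $T=S+re_1$. Let $G_S$ be the geometric mean of $X$ over $S$ and $\overline V_S$ the arithmetic mean of $V$ over $S$, and similarly for $T$. By regular variation and stationarity, as $x\to\infty$,
\[
x\P(G_S>x)\to\E e^{\overline V_S}=\E e^{\overline V_T},\qquad x\P(G_S\wedge G_T>x)\to\E\big[e^{\overline V_S}\wedge e^{\overline V_T}\big].
\]
So the correlation of $\1(G_S>x)$ and $\1(G_T>x)$ tends to the ratio of these limits. The ratio equals $2\overline\Phi(\varsigma_L/2)$, where $\varsigma_L^2=\var(\overline V_T-\overline V_S)$. This is the variance of the average of $L$ terms of the stationary sequence $W_{(2j+1)re_1}-W_{2jre_1}$, whose covariances are $O(j^{2H-2})$. Thus $\varsigma_L\to0$ as $L\to\infty$. The last assertion follows from \eqref{eq:brad}.
\end{proof}

\subsection{Optimality of the rate}
For finite measures let $\Hel^2(\nu,\nu')=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$ be the squared Hellinger distance. Let $P_\Theta^{\Lambda,u}$ be the law of $(X_t\vee u)_{t\in\Lambda}$. These data contain both the positions and the sizes of the exceedances of $u$. For $u=0$ they are the complete sample.

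\begin{theorem}\label{thm:hel}
Consider fractional Brown--Resnick fields with $\Theta=(A,H)$ in a compact convex set $\bTh$. There is a constant $C$ such that for all finite $\Lambda\subset\Z^d$, all $u\ge0$ and all $\Theta,\Theta'\in\bTh$,
\[
\Hel^2\big(P_\Theta^{\Lambda,u},P_{\Theta'}^{\Lambda,u}\big)\le C\,\#\Lambda\ \P(X_0>u)\,|\Theta-\Theta'|^2 .
\]
\end{theorem}

The proof is in Section~\ref{sec:p3}.

\begin{corollary}\label{cor:opt}
Let $u_n\ge0$, and let $T_n$ be any estimator based on $(X_t\vee u_n)_{t\in\Lambda_n}$. If $\Theta_0,\Theta_1\in\bTh$ and $|\Theta_1-\Theta_0|=\epsilon/\sqrt{k_n}$, then
\[
\max_{i=0,1}\P_{\Theta_i}\big(\sqrt{k_n}\,|T_n-\Theta_i|\ge\epsilon/2\big)\ge\frac{1-C\epsilon}2 .
\]
\end{corollary}

\begin{proof}
The events $\{\sqrt{k_n}\,|T_n-\Theta_i|<\epsilon/2\}$, $i=0,1$, are disjoint. The total variation distance of the two laws is at most their Hellinger distance, which is at most $C\epsilon$.
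\end{proof}

Together with part 2 of Theorem~\ref{thm:deb}, this shows that $\sqrt{k_n}$ is the local minimax rate for the exceedance data, and that $\wt\Theta_n$ attains it. Taking $u_n=0$ in the corollary, we see that $\wt\Theta_n$ with a fixed threshold has the optimal rate $\sqrt N$ among \emph{all} estimators. If $k_n\not\to\infty$, no estimator based on the exceedances is consistent on $\bTh$. The same conclusions hold for smooth subfamilies, such as the isotropic family of \cite{DMZZ}.

\subsection{Comments}
The optimality concerns the rate; we do not claim that the asymptotic variance is minimal. Non-summable extremograms are not treated. For max-stable time series of that kind, even the variance of the number of exceedances is no longer of order $k_n$ \cite{OR}.

\section{Proof of Theorem~\ref{thm:per}}\label{sec:p1}

\begin{lemma}\label{lem:var}
Assume {\rm(D)}. Let $D_1,\dots,D_M\subset\Z^d$ have at most $a$ elements each, with no site in more than $a$ of them. Let $\xi_j$ be a function of $(I_t)_{t\in D_j}$ with $|\xi_j|\le1$. Then $\var(\sum_j\xi_j)\le C_aMp_n$ for $n\ge n_0$, where $C_a$ and $n_0$ do not depend on the sets or the functions.
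\end{lemma}

\begin{proof}
In the associated cases, the sum depends on at most $aM$ indicators and has Lipschitz constant at most $2a$ in each. By \eqref{eq:new} its variance is at most $4a^3Mp_n\sum_hc_n(h)$, and the last sum is bounded for large $n$.

Under (D1) fix $r_0$ with $\rho^*(r_0)\le1/2$. If bounded variables $\zeta_j$ depend on the indicators in sets at mutual distance at least $r_0$, then
\begin{equation}\label{eq:rho}
\var\Big(\sum_j\zeta_j\Big)\le3\sum_j\var(\zeta_j).
\end{equation}
This is Bradley's inequality \cite{B92}. To see it, split the sum into two parts $F,F'$, note that $\var(F+F')\le3\var(F-F')$, and average over all splittings. Each $D_j$ is within distance $r_0$ of boundedly many others. So the family splits into boundedly many subfamilies to which \eqref{eq:rho} applies. Finally, $\var(\xi_j)\le4ap_n$, because $\xi_j$ is constant on the event that $D_j$ contains no exceedance.
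\end{proof}

The next lemma is related to the central limit theorems of Newman \cite{New} and of Bradley and Tone \cite{BT}. We give one proof for both kinds of dependence.

\begin{lemma}\label{lem:clt}
Assume {\rm(D)}. Let $D\subset[-a,a]^d\cap\Z^d$ and $\xi_t=g_n((I_{t+s})_{s\in D})$, where the real functions $g_n$ are uniformly bounded. Suppose that $\kappa(t)=\lim_np_n^{-1}\cov(\xi_0,\xi_t)$ exists for all $t$ and is absolutely summable. Then
\[
k_n^{-1/2}\sum_{t\in\Lambda_n}(\xi_t-\E\xi_t)\std N\Big(0,\sum_t\kappa(t)\Big).
\]
\end{lemma}

\begin{proof}
Fix $x\in\mathbb R$ and large integers $r,L$, and put $b=L+r+2a$. Constants below do not depend on $r$ or $L$. Place $M=\lfloor n/b\rfloor^d$ cubes $B_j$ of side $L$ in $\Lambda_n$ so that the sets $B_j+D$ are at mutual distance at least $r$. By Lemma~\ref{lem:var}, the normalized sum over the uncovered sites has variance at most $C(1-(L/b)^d)+o(1)$. Put
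\[
\eta_j=xk_n^{-1/2}\sum_{t\in B_j}(\xi_t-\E\xi_t),\qquad\zeta_j=e^{i\eta_j}-1 .
\]
The $\eta_j$ are identically distributed, $\|\eta_1\|_\infty\to0$, and $M\E\eta_1^2\le C$ by Lemma~\ref{lem:var}. Therefore
\[
M\E\zeta_1\to-\beta,\qquad\beta=\frac{x^2}{2b^d}\sum_{s,t\in B_1}\kappa(s-t)\ge0 .
\]
For $S\subset\{1,\dots,M\}$ write $\eta_S=\sum_{j\in S}\eta_j$ and $\Gamma(S)=\cov(\sum_{j\notin S}\zeta_j,e^{i\eta_S})$, where the covariance is bilinear. We claim that
\begin{equation}\label{eq:Gam}
|\Gamma(S)|\le C\delta_n(r)\sqrt{\#S^c/M}.
\end{equation}
Under (D1) this follows from the definition of $\rho^*$, from \eqref{eq:rho}, and from $\E|\zeta_j|^2\le C/M$. In the associated cases, both arguments of the covariance have Lipschitz constants at most $Ck_n^{-1/2}$, and the first depends on at most $CN\#S^c/M$ indicators. So \eqref{eq:new}, applied to real and imaginary parts, gives the bound $C\delta_n(r)\#S^c/M$.

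Let $\varphi(\tau)=\E\prod_j(1+\tau\zeta_j)$ for $\tau\in[0,1]$. Let $S$ be a random set, independent of the field, which contains each index independently with probability $\tau<1$. Averaging $\1(j\notin S)e^{i\eta_S}$ over $S$ gives $(1-\tau)\prod_{l\ne j}(1+\tau\zeta_l)$. Hence
\[
\varphi'(\tau)=\frac1{1-\tau}\E\sum_{j\notin S}\zeta_je^{i\eta_S}=\frac{\E\Gamma(S)}{1-\tau}+\E\zeta_1\sum_j\E\prod_{l\ne j}(1+\tau\zeta_l).
\]
Since $|1+\tau\zeta_l|\le1$ and $\|\zeta_1\|_\infty\to0$, the last term is $-\beta\varphi(\tau)+o(1)$, uniformly in $\tau$. By \eqref{eq:Gam},
\[
|\varphi'(\tau)+\beta\varphi(\tau)|\le C\delta_n(r)(1-\tau)^{-1/2}+o(1).
\]
Integrating and using $\varphi(0)=1$, we obtain $|\E e^{i\sum_j\eta_j}-e^{-\beta}|\le C\delta_n(r)+o(1)$. Now let $n\to\infty$, then $L\to\infty$, and then $r\to\infty$. Since $\beta\to\frac{x^2}2\sum_t\kappa(t)$ as $L\to\infty$, the characteristic functions converge.
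\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The variance bound is Lemma~\ref{lem:var} for the sets $\{t,t\oplus h\}$. For fixed $h$, replacing $t\oplus h$ by $t+h$ changes $O(n^{d-1})$ terms, whose sum has variance $o(k_n)$ by the same lemma.

Now apply Lemma~\ref{lem:clt} to finite linear combinations of $\wh I_t$ and the products $\wh I_t\wh I_{t+h}$. If $p=0$, regular variation and $\P(|Y_t|=1)=0$ give
\[
p_n^{-1}\cov(\wh I_0\wh I_h,\wh I_t\wh I_{t+l})\to\P(0,h,t,t+l\in K)\le\gamma(t),
\]
and the factor $\wh I_t$ alone behaves like $\wh I_t^2$. If $p>0$, the limits exist because the marginal distribution is continuous, and they are summable by \eqref{eq:new} and $c_n\le\gamma$.

This proves the theorem when $a_n=a$ has finite support. The variance bound passes to the limit, so $\sup_h\var(Z_h)<\infty$. By Minkowski's inequality, both $\sqrt{k_n}\langle a,\wh\gamma-\E\wh\gamma\rangle$ and $\langle a,Z\rangle$ have $L^2$-norm at most $C\|a\|_{\ell^1}$. The general case follows by truncation.
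\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:deb}}\label{sec:p2}
We treat both estimators together. Let $g_{\Theta,n}$ be $f_\Theta$ for the first and $\overline f_{\Theta,n}$ for the second. Write $\sigma_n^2$ and $\Theta_n$ for the corresponding likelihood and its minimizer. We identify $\ell^1$ with the Wiener algebra $\mathcal A$ of absolutely convergent Fourier series. Let $B$ be a small closed ball around $\Theta_0$. We say that functions of $\Theta$ converge \emph{regularly} if they converge uniformly on $\bTh$ and their first two derivatives converge uniformly on $B$.

\subsection*{Step 1: The weights}
The limit $f_{\Theta,p}$ is positive. For $p=0$ this is assumed. For $p>0$, $\chi_p$ is an entire function with $\chi_p(0)=0$ whose other Taylor coefficients are all positive. So $f_{\Theta,p}$ is a positive combination of all convolution powers of $f_\Theta\ge0$. Since $f_\Theta$ is positive near the origin, a high enough power is positive everywhere.

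Next, $g_{\Theta,n}\to f_{\Theta,p}$ regularly in $\mathcal A$. Indeed, $\ell^1$ is also a Banach algebra under pointwise multiplication, and $\chi_{p_n}\to\chi_p$ locally uniformly on $\mathbb C$. Moreover, multiplication by $w_n$ tends to the identity uniformly on compact subsets of $\ell^1$. Put
\[
F_{\Theta,n}=g_{\Theta,n}\exp\Big(-\frac1N\sum_j\log g_{\Theta,n}(\lambda_j)\Big),\qquad F_\Theta=f_{\Theta,p}\exp\big(-\E\log f_{\Theta,p}(U)\big).
\]
By Wiener's lemma, positive elements of $\mathcal A$ are invertible, and inversion is smooth on the open set of invertible elements. The Riemann sums in the definition of $F_{\Theta,n}$ converge regularly. Hence the coefficient sequence $a_n(\Theta)$ of $1/F_{\Theta,n}$ converges regularly in $\ell^1$ to the coefficient sequence $a(\Theta)$ of $1/F_\Theta$. By \eqref{eq:pars}, $\sigma_n^2(\Theta)=\langle a_n(\Theta),\wh\gamma\rangle$.

\subsection*{Step 2: The limiting likelihood}
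Put $c(h)=\chi_p(\gamma(h))$. By \eqref{eq:mean} and Theorem~\ref{thm:per}, for each $h$ we have $\E\wh\gamma(h)\to c(h)$, and $\wh\gamma(h)\to c(h)$ in probability. Also $\sup_h|\wh\gamma(h)|=O_\P(1)$ and $\sup_h|\E\wh\gamma(h)|\le1$. Compact subsets of $\ell^1$ have uniformly small tails. Therefore $\E\sigma_n^2$ converges regularly, and $\sigma_n^2$ converges regularly in probability, to
\[
L(\Theta)=\langle a(\Theta),c\rangle=s_0\,\E\frac{F_{\Theta_0}(U)}{F_\Theta(U)},\qquad s_0=\exp\big(\E\log f_{\Theta_0,p}(U)\big).
\]
Since $\E\log F_\Theta(U)=0$, Jensen's inequality gives $L(\Theta)\ge s_0$, with equality only if $f_{\Theta,p}$ is a multiple of $f_{\Theta_0,p}$. Both have zeroth coefficient $1-p$, and $\chi_p$ is strictly increasing. So equality forces $\gamma_\Theta=\gamma_{\Theta_0}$, that is, $\Theta=\Theta_0$.

Differentiating, and using $\E\,\partial^2\log F_\Theta(U)=0$, we get
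\[
\partial a(\Theta_0)=-s_0\psi,\qquad\partial^2L(\Theta_0)=s_0J .
\]
If $x^\top Jx=0$, then $x^\top\partial f_{\Theta_0,p}$ is a multiple of $f_{\Theta_0,p}$. Its zeroth coefficient vanishes, so the multiple is zero. As $\chi_p'>0$, we obtain $x^\top\partial\gamma_{\Theta_0}=0$ and hence $x=0$. Thus $J$ is positive definite.

\subsection*{Step 3: Asymptotic normality}
Shrink $B$ so that $\partial^2L$ is positive definite on it. By Step 2, all minimizers of $\E\sigma_n^2$ tend to $\Theta_0$, and this function is eventually strictly convex on $B$. The same holds for $\sigma_n^2$ in probability. This gives uniqueness and consistency. From $\partial\sigma_n^2(\Theta_n)=0=\partial\E\sigma_n^2(\Theta_n^*)$ and Taylor's formula,
\begin{equation}\label{eq:exp}
\Theta_n-\Theta_n^*=-(s_0J+o_\P(1))^{-1}\langle\partial a_n(\Theta_n^*),\wh\gamma-\E\wh\gamma\rangle .
\end{equation}
Since $\partial a_n(\Theta_n^*)\to-s_0\psi$ in $\ell^1$, Theorem~\ref{thm:per} yields $\sqrt{k_n}(\Theta_n-\Theta_n^*)\std G$.

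\subsection*{Step 4: The centering}
In the debiased case $\E\wh f=g_{\Theta_0,n}$. The inequality between arithmetic and geometric means then shows that $\Theta_n^*=\Theta_0$, which proves part 1 of Theorem~\ref{thm:deb}.

Suppose that the true parameter is $\Theta^{(n)}\to\Theta_0$. The variance bound still holds, because its constant depends only on $\sup_\Theta\|\gamma_\Theta\|_{\ell^1}$. So do Step 2 and \eqref{eq:exp}, now with $\Theta_n^*=\Theta^{(n)}$. This proves part 2.

In the setting of Theorem~\ref{thm:main}, the identity $\sum_j\log F_{\Theta,n}(\lambda_j)=0$ gives $\sum_jf_\Theta(\lambda_j)\,\partial(1/F_{\Theta,n})(\lambda_j)=0$. Taylor's formula for $\partial\E\sigma_n^2$ therefore yields
\[
\Theta_n^*-\Theta_0=-(s_0J+o(1))^{-1}\sum_h\partial a_n(\Theta_0)(h)\sum_{l\equiv h}\big(w_n(l)c_n(l)-\gamma(l)\big).
\]
Write $w_nc_n-\gamma=w_n(c_n-\gamma)-(1-w_n)\gamma$. Then \eqref{eq:bias1} follows from \eqref{eq:mean} and $1-w_n(l)\le1\wedge(|l|_1/n)$.

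Under (D3) we use $\chi_p(x)=x+\frac p2(x^2-3x)+O(p^2x)$ for $x\in[0,1]$. By dominated convergence,
\[
w_nc_n-\gamma=\frac{p_n}2(\gamma^2-3\gamma)-\frac{|\cdot|_1}n\gamma+o(p_n+n^{-1})\quad\text{in }\ell^1 .
\]
For $b\in\ell^1$ we have $\sum_h\partial a_n(\Theta_0)(h)\sum_{l\equiv h}b(l)\to-s_0\langle\psi,b\rangle$, and the left side is bounded by $C\|b\|_{\ell^1}$. Since $\langle\psi,\gamma\rangle=0$, we obtain \eqref{eq:bias2}.

\subsection*{Step 5: Empirical thresholds}
The variables $Q_t=1-e^{-1/X_t}$ are uniform on $(0,1)$. For real $z$ put $x(z)=p_n(1+z/\sqrt{k_n})$ and $\wh I_t(z)=\1(Q_t<x(z))-p_n$, and define
\[
S(z)=k_n^{-1/2}\sum_{t\in\Lambda_n}\wh I_t(z),\qquad T_h(z)=k_n^{-1/2}\sum_{t\in\Lambda_n}\wh I_t(z)\wh I_{t\oplus h}(z).
\]
The empirical threshold corresponds to $\wh z=\sup\{z:S(z)\le0\}$. We claim that for fixed $z$ and $h$,
\begin{equation}\label{eq:lin}
S(z)-S(0)=z+o_\P(1),\qquad T_h(z)-T_h(0)=\beta_hz+o_\P(1).
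\end{equation}

The first difference has mean $z$. For the second, note that
\[
\E\wh I_0(z)\wh I_l(z)=(1-x)^{2-\gamma(l)}-(1-x)^2+(x-p_n)^2,\qquad x=x(z).
\]
The derivative of the first two terms in $x$ is bounded near $p$, uniformly in $l$, and equals $\beta_l$ at $x=p$. All but $O(N/n)$ summands of $T_h$ have lag $h$. So the second difference has mean $\beta_hz+o(1)$.

Each summand of either difference vanishes outside an event of probability $O(p_n/\sqrt{k_n})$. Hence the covariance of two summands is $O(p_n/\sqrt{k_n})$. On the other hand, with $\mu$ the exponent measure of the field,
\[
\cov(\1(X_0>u),\1(X_l>u'))\le\mu(\phi(0)>u,\phi(l)>u')\le\frac{\gamma(l)}{u\wedge u'} .
\]
We may apply \eqref{eq:new} to the associated family of indicators at the two levels. Taking the smaller of the two bounds for each covariance, we find that both differences have variance at most $C\sum_l(k_n^{-1/2}\wedge\gamma(l))\to0$. This proves \eqref{eq:lin}.

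The process $S$ is non-decreasing, and $\sup_h|T_h(z)-T_h(z')|\le2|S(z)-S(z')|$. So \eqref{eq:lin} holds uniformly on compact sets of $z$. Since $S(0)$ is tight, it follows that $\wh z=-S(0)+o_\P(1)$ and
\[
T_h(\wh z)-T_h(0)=-\beta_hS(0)+o_\P(1),\qquad\sup_h|T_h(\wh z)-T_h(0)|=O_\P(1).
\]
Consequently the limit relation of Theorem~\ref{thm:per} holds for the extremogram $k_n^{-1/2}T_h(\wh z)$, with the old centering $\E\wh\gamma$ and with $Z_h-\beta_hZ_*$ in place of $Z_h$. Steps 2 and 3 now apply without change. If $p=0$, then $\beta_h=\gamma(h)$ and $\langle\psi,\gamma\rangle=0$. This proves part 3. \qed

\section{Proof of Theorem~\ref{thm:hel}}\label{sec:p3}
Put $\Delta=|\Theta-\Theta'|$. We use the following standard facts.
\begin{itemize}
\item $\Hel$ does not increase under restriction or under measurable maps. Its square is subadditive over coverings and over products of probability measures.
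\item For probability measures, $|P(E)-P'(E)|\le\Hel(P,P')$ and $\Hel(P(\cdot\mid E),P'(\cdot\mid E))\le2\Hel(P,P')/\sqrt{P(E)}$.
\item The distance between the laws of two Poisson processes is at most the distance between their finite intensities.
\item For two laws of a pair $(M,O)$, $\Hel^2$ is at most twice the squared distance between the laws of $M$, plus twice the expected squared distance between the conditional laws of $O$ given $M$.
\end{itemize}

The Fisher information in a single Poisson function on $\Lambda$ can be of order $\#\Lambda$. The key point is that censoring from below makes it bounded.

\begin{lemma}\label{lem:cens}
There is a summable sequence $(q_s)$ such that, for all finite $D\subset\Z^d\setminus\{0\}$ and all $b\in(-\infty,0]^D$, the laws of $O=(V_s\vee b_s)_{s\in D}$ under $\Theta$ and $\Theta'$ satisfy
\[
\Hel^2\le\Delta^2\sum_{s\in D}q_se^{-b_s/4}.
\]
\end{lemma}

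\begin{proof}
Move linearly from $\Theta$ to $\Theta'$ in unit time. The law of $O$ has a positive density, smooth along this path, with respect to a fixed measure. So $\Hel^2$ is at most a quarter of the largest Fisher information along the path. We bound the information at a fixed point of the path.

Enumerate $D=\{s_1,s_2,\dots\}$ by increasing norm. Let $T_j$ be the score of the Gaussian vector $(V_{s_1},\dots,V_{s_j})$. For finitely supported $a$ with $\sum_sa_s=0$, the spectral representation of fractional Brownian motion gives
\[
\var\Big(\sum_sa_sW_s\Big)=c_{A,H}\int_{\mathbb R^d}\Big|\sum_sa_se^{is^\top\xi}\Big|^2(\xi^\top A^{-1}\xi)^{-H-d/2}\,d\xi\ge C^{-1}\sum_sa_s^2 .
\]
The inequality follows by restricting the integral to $[-\pi,\pi]^d$ and using Parseval's identity. As $W_0=0$, the coefficient $a_0$ is free. Hence the inverse covariance matrix of our Gaussian vector has norm at most $C$. Its dimension is at most $C\|s_j\|^d$, and the entries of the derivatives of its mean and covariance are at most $C\Delta\|s_j\|^3$. The formula for the Gaussian score therefore gives $\|T_j\|_4\le C\Delta\|s_j\|^C$.

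The score of $O^j=(O_{s_1},\dots,O_{s_j})$ is $S_j=\E[T_j\mid O^j]$. These scores form a martingale with $S_0=0$, so the information equals $\sum_j\E\var(S_j\mid O^{j-1})$. Resample $O_{s_j}$ conditionally independently given $O^{j-1}$, and let $S_j'$ be the resulting score. Then $S_j=S_j'$ unless one of the two copies of $O_{s_j}$ exceeds $b_{s_j}$. By the Cauchy--Schwarz inequality,
\[
\E\var(S_j\mid O^{j-1})=\tfrac12\E(S_j-S_j')^2\le2\|T_j\|_4^2\,\big(2\P(V_{s_j}>b_{s_j})\big)^{1/2}.
\]
Finally, $\P(V_s>b_s)\le e^{-b_s/2}\E e^{V_s/2}=e^{-b_s/2-v(s)/8}$. So we may take $q_s=C\|s\|^C\exp(-\inf_{\bTh}v_\Theta(s)/16)$, which is summable.
\end{proof}

Since $\P(X_0>u)\ge(1-e^{-1})(1\wedge u^{-1})$, it suffices to prove the two bounds $C\Delta^2\#\Lambda/u$ and $C\Delta^2\#\Lambda$. All functions below are restricted to $\Lambda$. Once $t\in\Lambda$ is fixed, we use \eqref{eq:anchor} and let $s$ range over $D=(\Lambda-t)\setminus\{0\}$.

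\subsection*{The exceedances of $u>0$}
The field $X\vee u$ is determined by the Poisson process of the functions $\phi_i\vee u$ with $\max\phi_i>u$. Its intensity is carried by the union of the sets $\{x:x_t>u\}$, $t\in\Lambda$. On the $t$th set it is an image of the law of $(y,V\vee b)$, where $y>u$ and $b_s=\log(u/y)$. By Lemma~\ref{lem:cens},
\[
\Hel^2\big(P_\Theta^{\Lambda,u},P_{\Theta'}^{\Lambda,u}\big)\le C\Delta^2\#\Lambda\int_u^\infty(y/u)^{1/4}y^{-2}\,dy\le C\Delta^2\#\Lambda/u .
\]

\subsection*{The complete sample}
Here no deterministic level lies below the field, so we censor at a random one. The construction is in the spirit of the extremal function decompositions in \cite{DE,DEO}. Let $\tau(\phi)$ be the location of the maximum of $\phi$, and put
\[
M_t=\max\{\phi_i(t):\tau(\phi_i)=t\},\qquad E_t=\{V_s\le0,\ s\in D\},\qquad\vartheta_t=\P(E_t).
\]
Then $M\le X$. The variables $1/M_t$ are independent and exponential with rates $\vartheta_t$, and $C^{-1}\le\vartheta_t\le1$ uniformly by \eqref{eq:theta}. Given $M$, the following objects are independent:
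\begin{itemize}
\item for each $t$, the function $\phi^{(t)}$ attaining $M_t$, which is distributed as $M_te^{V_{\cdot-t}}$ conditioned on $E_t$;
\item the remaining functions, which form a Poisson process with intensity $\mu$ restricted to $\mathcal R=\{\phi:\max\phi<M_{\tau(\phi)}\}$.
\end{itemize}
The field $X$ is determined by (i) $M$, (ii) the functions $\phi^{(t)}\vee M$, and (iii) the functions $\phi_i\vee M$ for those remaining $\phi_i$ which exceed $M$ somewhere. We bound the three contributions to $\Hel^2$. For $t\in\Lambda$ and $y>0$ put
\[
b_s(t,y)=0\wedge\log(M_{t+s}/y),\qquad\text{so that}\qquad e^{-b_s(t,y)/4}\le1+(y/M_{t+s})^{1/4}.
\]
If $\phi=ye^{V_{\cdot-t}}$, then, given $M$, the pair $(y,V\vee b(t,y))$ almost surely determines $\phi\vee M$, $\tau(\phi)$ and $\max\phi$. In particular it determines whether $\phi\in\mathcal R$ and whether $E_t$ occurs.

(i) Lemma~\ref{lem:cens} with $b=0$ gives $|\vartheta_t(\Theta)-\vartheta_t(\Theta')|\le C\Delta$. The squared distance between exponential laws with rates $a,a'$ is $2(\sqrt a-\sqrt{a'})^2/(a+a')$. So the laws of $M$ have squared distance at most $C\Delta^2\#\Lambda$.

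(ii) We apply Lemma~\ref{lem:cens} with $b=b(t,M_t)$ and condition on $E_t$, whose probability is bounded below. Given $M$, the contribution of these functions is at most
\[
C\Delta^2\sum_{t\in\Lambda}\sum_sq_s\big(1+(M_t/M_{t+s})^{1/4}\big).
\]

(iii) The intensity of this Poisson process is carried by the union of the sets $\{x:x_t>M_t\}$. On the $t$th set it is obtained from the law of $(y,V\vee b(t,y))$, $y>M_t$, by a restriction and a map which do not depend on the parameter. Given $M$, the contribution is therefore at most
\begin{align*}
&\Delta^2\sum_{t\in\Lambda}\sum_sq_s\int_{M_t}^\infty\big(1+(y/M_{t+s})^{1/4}\big)y^{-2}\,dy\\
&\qquad=\Delta^2\sum_{t\in\Lambda}\sum_sq_s\big(M_t^{-1}+\tfrac43M_t^{-3/4}M_{t+s}^{-1/4}\big).
\end{align*}

The $M_t$ are independent, and $\E M_t^{1/4}$ and $\E M_t^{-1}$ are uniformly bounded. Hence the bounds in (ii) and (iii) have expectation at most $C\Delta^2\#\Lambda$. This proves $\Hel^2(P_\Theta^{\Lambda,0},P_{\Theta'}^{\Lambda,0})\le C\Delta^2\#\Lambda$. The same bound holds for every $u$, because $X\vee u$ is a function of $X$. \qed

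\end{document}
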